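\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hZ}{{\hat Z}}
\newcommand{\cZ}{{\check Z}}
\newcommand{\Sl}{{\sqcup^lS^1}}
\newcommand{\On}{O^*_{3n}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Universality of the LMO invariant]
{Universality of the LMO invariant\\ of homology 3-spheres
by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le proved that the degree $\le n$ part $\Omega_n$ of the
Le--Murakami--Ohtsuki invariant is a universal invariant of order $3n$
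of integral homology 3-spheres, and that the graded quotients of
Ohtsuki's filtration are the spaces of 3-valent graphs. We give a short
proof of this theorem from the original definition of $\Omega_n$. The
evaluation of $\Omega_n$ on Borromean or clasper surgeries is replaced
by a count of dimensions. Neither the Poincar\'e--Birkhoff--Witt
isomorphism nor formal Gaussian integration is used.
\end{abstract}

\maketitle

\section{Introduction}

Le, J.~Murakami and Ohtsuki \cite{LMO} derived from the Kontsevich
integral an invariant $\Omega$ of closed oriented 3-manifolds, with
values in the graded algebra $\cD$ of 3-valent graphs. The same algebra
appears in Ohtsuki's theory \cite{Oh} of finite type invariants, which
comes from a filtration $\cF_m$ of the space $\cM$ spanned by integral
homology 3-spheres. Garoufalidis and Ohtsuki \cite{GO} constructed a
surjection $\On:\cD_n\to\cF_{3n}/\cF_{3n+1}$ and left its injectivity
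open. Le \cite{Le} proved that $\On$ is an isomorphism, that the
truncation $\Omega_n$ has order $\le 3n$, and that $\Omega_n$ determines
every invariant of that order.

The proofs of Le's theorem that we know all evaluate the invariant on a
combination of surgeries modelled on a graph, with a Borromean
modification at each vertex. Le does this with a special associator and
the doubling formula for tangles. He also shows, using the
Poincar\'e--Birkhoff--Witt (PBW) isomorphism, that $\Omega_n$ has order
$\le 6n$, and then descends to $3n$. Bar-Natan, Garoufalidis, Rozansky
and Thurston \cite[\S4]{A2} give a shorter argument for the
\AA rhus integral, which is defined by the PBW isomorphism and formal
Gaussian integration. They reach the order $3n$ directly, but keep the
Borromean computation, and the passage to $\Omega$ is the comparison
theorem of \cite{A3}. The approach by claspers \cite{Hab,CHM} computes
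the effect of clasper surgery, and needs in addition a comparison of two
filtrations \cite{GGP}.

Here we show that no such evaluation is necessary. We prove that
$\Omega_n$ vanishes on $\cF_{3n+1}$, and that it maps $\cM$ onto
$\cD_{\le n}$. The surjections of \cite{GO} give
$\dim\cM/\cF_{3n+1}\le\dim\cD_{\le n}$, and the whole theorem follows.
The vanishing is a count of legs, and the surjectivity comes from
Kontsevich's theorem for knots. We never compute the Kontsevich integral
of a particular link or tangle, and we do not need to know how $\On$ is
defined. The results that we quote are listed in Sections 2 and 3. They
are all older than Le's theorem and are part of the background of
\cite{Le}.

Both halves of the argument have antecedents. The idea that an
alternating sum retains only diagrams with many internal vertices is
Le's, and the sharp count, with two legs for each component, is that of
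\cite{A2}; see also \cite{HO}. The surjectivity is due to Garoufalidis
and Habegger \cite[proof of Theorem 2]{GH}, and we borrow their device
of cutting one edge of a graph. They compute through the PBW
isomorphism, and combine the result with Le's theorem to show that
surgeries on knots detect finite type invariants. Our first observation
is that the deduction can be turned around: surjectivity does not depend
on Le's theorem, and it replaces the Borromean part of its proof. The
second is that both halves can be carried out on solid circles, using
one elementary lemma (Lemma \ref{euler}) in place of the PBW
isomorphism. Both are proved in full below.

Section 2 collects the facts about chord diagrams and the Kontsevich
integral, and Section 3 those about $\Omega_n$ and Ohtsuki's filtration.
In Section 4 the theorem is stated and deduced from two lemmas, which
are proved in Section 5.

\section{Chord diagrams and the Kontsevich integral of framed links}

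\subsection{Chord diagrams}
The ground field is $\mathbb Q$. Let $X$ be a compact oriented
1-manifold with numbered components, drawn solid. A {\it chord diagram}
on $X$ is a uni-trivalent graph, drawn dashed, whose univalent vertices
({\it legs}) lie on $X$ and whose trivalent ({\it internal}) vertices
are cyclically oriented. We require every dashed component to have a
leg. The degree is half the total number of legs and internal vertices.
We write $\cA(X)$ for the degree completion of the span of chord
diagrams modulo the AS, IHX and STU relations \cite{BN}. The STU
relation says that the difference of two diagrams which differ in the
order of two adjacent legs is the diagram in which these legs are merged
into an internal vertex, joined to $X$ by a single leg.

Let $\cD_k$ be the span of vertex-oriented 3-valent graphs with $2k$
vertices, modulo AS and IHX. It is finite-dimensional. Disjoint union
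makes $\cD=\prod_{k\ge0}\cD_k$ an algebra, and $\cD_{\le n}$ denotes its
quotient by the part of degree $>n$.

When $X$ consists of $l$ vertical strands, $\cA(X)$ is an algebra
$\cP_l$ under stacking. Joining the two ends of each strand gives the
{\it closure} map $\cP_l\to\cA(\Sl)$. For $l=1$ it is an isomorphism of
commutative algebras, the product in $\cA(S^1)$ being the connected sum
$\#$. This algebra acts on $\cA(\Sl)$ by connected sum along any one of
the circles. The coproduct $\hat\Delta$ sends a diagram to the sum of
all ways of distributing its dashed components between two copies of
$X$. An element $g$ with constant term 1 is {\it group-like} if
$\hat\Delta(g)=g\otimes g$.

\begin{defn}
A {\it strut} is a dashed component without internal vertices, that is,
an edge joining two legs. An element of $\cA(X)$ is {\it strutless} if
each of its homogeneous parts is a linear combination of diagrams
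without struts.
\end{defn}

Closures and connected sums of strutless elements are strutless. The
degree 1 part of $\cP_l$ has the basis $r_{ij}$, $i\le j$, where
$r_{ij}$ is a single strut with ends on the strands $i$ and $j$. For
$l=1$ we write $\theta=r_{11}$.

\subsection{The Kontsevich integral}
Let $\hZ(L)\in\cA(\Sl)$ be the Kontsevich integral of a framed oriented
link $L=L_1\cup\dots\cup L_l$, in the form given in \cite{LM1}. Let
$\nu$ be its value on the 0-framed unknot. We use four standard facts.

\begin{itemize}
\item[(Z1)] Raising the framing of $L_i$ by 1 changes $\hZ(L)$ by
connected sum with $e^{\theta/2}$ along the $i$-th circle
\cite[Theorem 3]{LM1}.

\item[(Z2)] To get $\hZ(L\setminus L_i)$ from $\hZ(L)$, discard the
diagrams having a leg on the $i$-th circle, and erase that circle from
the others \cite{LM1}.

\item[(Z3)] $\hZ(L)$ is the closure of a group-like element of $\cP_l$.
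The degree 1 part of this element vanishes if all the linking numbers
and framings of $L$ do.

\item[(Z4)] (Kontsevich's theorem.) For every $N$, the values of $\hZ$
on 0-framed knots span $\cA(S^1)$ modulo multiples of $\theta$ and terms
of degree $>N$ \cite{Ko,BN}, \cite[Theorem 6]{LM1}.
\end{itemize}

Fact (Z3) is the group-like property of $\hZ$ for tangles \cite{LM2},
applied to the $l$ arcs which remain when one minimum of each component
is pulled down and cut off. The coefficients in degree 1 are the linking
numbers and half the framings. Fact (Z4) expresses that, modulo
$\theta$, the integral of a singular knot is its chord diagram plus
terms of higher degree.

\section{The invariant $\Omega_n$; Ohtsuki's filtration}

\subsection{The map $\iota_n$}
Fix $n\ge1$. The linear map $\iota_n:\cA(\Sl)\to\cD_{\le n}$ of
\cite[\S2]{LMO} replaces each solid circle carrying $m$ legs by a
certain combination $T^n_m$ of dashed graphs with $m$ ends. It then
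replaces each dashed loop without vertices by the factor $-2n$. We need
only the following features of the definition of $T^n_m$. It is zero if
$m<2n$; its terms have $m-2n$ internal vertices if $m\ge 2n$; and
$T^n_{2n}$ is the sum of all matchings of its $2n$ ends in pairs.

Consider a diagram with $v$ internal vertices and with $m_i$ legs on the
$i$-th circle. Its image under $\iota_n$ is zero unless all $m_i\ge2n$,
and in that case it is a combination of graphs with
\begin{equation}\label{count}
v+\sum_i(m_i-2n)
\end{equation}
vertices. In particular, $\iota_n$ kills every diagram with $v>2n$, and
every diagram of degree $>2n$ on a single circle. It is clearly
multiplicative under disjoint union.

\subsection{Definition of $\Omega_n$}
Put $\cZ(L)=\nu^{\otimes l}\#\hZ(L)$, and let
$u_{\pm1}=\nu^2e^{\pm\theta/2}$ be the value of $\cZ$ on the unknot with
framing $\pm1$. By \cite{LMO}, $\iota_n(u_{\pm1})$ has constant term
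$(\mp1)^n$, and
\begin{equation}\label{Omega}
\Omega_n(S^3_L)=\frac{\iota_n(\cZ(L))}
{\iota_n(u_{1})^{\sigma_+}\,\iota_n(u_{-1})^{\sigma_-}}\in\cD_{\le n}
\end{equation}
depends only on the oriented manifold $S^3_L$ obtained by surgery on
$L$. Here $\sigma_+$ and $\sigma_-$ count the positive and negative
eigenvalues of the linking matrix. Taking $L$ empty, or a split union,
gives
\begin{equation}\label{mult}
\Omega_n(S^3)=1,\qquad \Omega_n(M\#M')=\Omega_n(M)\,\Omega_n(M').
\end{equation}
We put $\Omega_0=1$.

\subsection{Finite type invariants}
Let $\cM$ be the vector space with basis the oriented integral homology
3-spheres. Invariants with values in a vector space are extended
linearly to $\cM$. Call a framed link $K$ in a homology 3-sphere $M$
{\it admissible} if its linking numbers are 0 and its framings are
$\pm1$. For such a link put
$$[M,K]=\sum_{K'\subset K}(-1)^{|K'|}M_{K'}\in\cM,$$
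where $|K'|$ is the number of components of the sublink $K'$. Let
$\cF_m$ be the span of all $[M,K]$ with $|K|=m$. Then
$\cM=\cF_0\supset\cF_1\supset\cdots$.

\begin{defn}[\cite{Oh}]
An invariant has {\it order} $\le m$ if it vanishes on $\cF_{m+1}$.
\end{defn}

The next result provides the map which occurs in the statement of Le's
theorem. As in \cite{Le} and \cite{A2}, we take it as known.

\begin{thm}[{\cite[Theorem 2]{GO}; see also \cite{Oh,GL}}]\label{GOthm}
If $m$ is not divisible by $3$, then $\cF_m=\cF_{m+1}$. For each
$k\ge0$, the Garoufalidis--Ohtsuki map
$O^*_{3k}:\cD_k\to\cF_{3k}/\cF_{3k+1}$ is a linear surjection.
\end{thm}

The {\it weight system} of a rational invariant $I$ of order $\le3n$ is
the linear form $I\circ\On$ on $\cD_n$.

\section{Main results}

\subsection{Universality of $\Omega$}

\begin{thm}[{Le \cite[Main Theorem]{Le}}]\label{main}
Let $n\ge0$.

a) The invariant $\Omega_n$ of integral homology 3-spheres has order
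$\le3n$.

b) The map $\On$ is an isomorphism. Every linear form on $\cD_n$ is the
weight system of an invariant of order $\le3n$.

c) Every invariant $I$ of order $\le3n$ is the composite of $\Omega_n$
with a linear map. In particular, $\Omega_n(M)=\Omega_n(M')$ implies
$I(M)=I(M')$.
\end{thm}

The proof rests on two lemmas. They are trivial for $n=0$, and are
proved for $n\ge1$ in Section \ref{proofs}.

\begin{lem}\label{vanish}
$\Omega_n([M,K])=0$ for every admissible link $K$ with $|K|>3n$.
\end{lem}

\begin{lem}\label{onto}
The linear map $\Omega_n:\cM\to\cD_{\le n}$ is surjective.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Lemma \ref{vanish}. By the two lemmas, $\Omega_n$ induces a
surjection
\begin{equation}\label{bar}
\cM/\cF_{3n+1}\longrightarrow\cD_{\le n}.
\end{equation}
Together with Theorem \ref{GOthm}, this gives
$$\sum_{k=0}^n\dim\cD_k\ \le\ \dim\cM/\cF_{3n+1}
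\ =\ \sum_{k=0}^n\dim\cF_{3k}/\cF_{3k+1}\ \le\ \sum_{k=0}^n\dim\cD_k.$$
All these numbers are finite, so both inequalities are equalities, the
second one term by term. Hence the surjections \eqref{bar} and $\On$ are
isomorphisms.

If $W$ is a linear form on $\cD_n$, any linear extension of
$W\circ(\On)^{-1}$ to $\cM/\cF_{3n+1}$ is an invariant of order $\le3n$
with weight system $W$. This proves b). An invariant of order $\le3n$ is
a linear map on $\cM/\cF_{3n+1}$, so it factors through the isomorphism
\eqref{bar}. This proves c).
\end{proof}

\subsection{A corollary; a remark}
For a homology 3-sphere $M$, the elements $\Omega_n(M)$ are the
truncations of a single element $\Omega(M)\in\cD$ \cite{LMO}. The graded
form of the theorem, also due to Le, follows at once.

\begin{cor}
$\Omega$ maps $\cF_{3n}$ into degrees $\ge n$, and induces an
isomorphism of algebras $\prod_n\cF_{3n}/\cF_{3n+1}\to\cD$, where the
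product on the left comes from the connected sum.
\end{cor}

\begin{proof}
For $n\ge1$ we have $\cF_{3n}=\cF_{3n-2}=\ker\Omega_{n-1}$. So the
isomorphism \eqref{bar} carries $\cF_{3n}/\cF_{3n+1}$ onto $\cD_n$.
Products are preserved by \eqref{mult}.
\end{proof}

\begin{rem}
The proofs in \cite{Le,A2} pass through an explicit formula for
$\Omega_n\circ\On$, which is the identity up to sign. That formula is
not part of Theorem \ref{main}, and we do not reprove it. Our argument
shows only that the composite is an automorphism of $\cD_n$.
\end{rem}

\section{Proofs}\label{proofs}

\subsection{Strutless elements}
The statements in the next lemma are known. They are usually deduced
from the PBW isomorphism or from the description of primitive elements;
for one strand, compare the treatment of deframing in \cite{BN,KSA}. We
prove them by an analogue of Euler's identity for homogeneous
polynomials.

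\begin{lem}\label{euler}
a) A group-like element $g\in\cP_l$ whose degree 1 part vanishes is
strutless.

b) If $y\in\cA(S^1)$ and $\theta y$ is strutless, then $y=0$.
\end{lem}

\begin{proof}
Let $\partial_{ij}$ send a diagram to the sum of all ways of erasing one
strut with ends on the strands $i$ and $j$. This operator is well
defined on $\cP_l$, because $\sum_{i\le j}r_{ij}\otimes\partial_{ij}x$
is the part of $\hat\Delta(x)$ whose first factor has degree 1. Put
$$Ex=\sum_{i\le j}r_{ij}\,\partial_{ij}x.$$
Thus $E$ preserves the degree, and sends a diagram to the sum of all
ways of moving one strut to the top.

Let $V_k\subset\cP_l$ be the span of the diagrams with at most $k$
struts, and let $V_{-1}=0$. By the STU relation, moving an end of a
strut past a leg of another dashed component changes a diagram by one in
which the two components are merged. The latter diagram has fewer
struts. So $E\xi\equiv k\xi$ modulo $V_{k-1}$ for a diagram $\xi$ with
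exactly $k$ struts, and therefore $(E-k)V_k\subset V_{k-1}$.

It follows that if $Ex=cx$ and $x\in V_k$ with $k\ne c$, then
$x\in V_{k-1}$. Every homogeneous element lies in some $V_k$. Descending
on $k$ in each degree, we see that $Ex=0$ forces $x$ to be strutless,
and that $Ex=-x$ forces $x=0$.

In a), the identity $\hat\Delta(g)=g\otimes g$ gives $\partial_{ij}g=0$
for all $i\le j$, so $Eg=0$. In b), identify $\cA(S^1)$ with $\cP_1$.
Then $0=\partial_{11}(\theta y)=y+\theta\,\partial_{11}y$, so $Ey=-y$.
\end{proof}

\subsection{A surgery formula}
Let $L\subset S^3$ be an oriented admissible link with framings
$f=(f_1,\dots,f_l)$, and let $L^0$ be the same link with all framings 0.
Put
$$z(L)=(\nu^{-1})^{\otimes l}\#\hZ(L^0).$$
By (Z3) and Lemma \ref{euler}\,a), $\hZ(L^0)$ is strutless. In
particular $\nu$ is strutless, and so is
$\nu^{-1}=\sum_{k\ge0}(1-\nu)^k$. Hence {\it $z(L)$ is strutless}.

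Define a linear map $J_f:\cA(\Sl)\to\cD_{\le n}$ by
$$J_f(x)=\frac{\iota_n\big((u_{f_1}\otimes\dots\otimes u_{f_l})\#x\big)}
{\iota_n(u_{f_1})\cdots\iota_n(u_{f_l})}.$$
By (Z1) and \eqref{Omega},
\begin{equation}\label{surgery}
\Omega_n(S^3_L)=J_f(z(L)).
\end{equation}
A connected sum lowers neither the number of internal vertices nor the
degree. So $J_f$, like $\iota_n$, kills the diagrams with more than $2n$
internal vertices, and for $l=1$ it kills those of degree $>2n$.

\subsection{Proof of Lemma \ref{vanish}}
We first make the usual reduction to links in $S^3$. Write $M=S^3_A$.
After adding two split unknots with framings $1$ and $-1$, the linking
form of $A$ is unimodular, odd and indefinite, hence diagonalizable over
$\mathbb Z$ \cite[Chapter V]{Ser}. So handle slides make $A$ admissible.
Push $K$ off the surgery tori. Sliding $K_j$ over $A_i$ is an isotopy in
$M$. It changes $\lk(K_j,A_i)$ by $\pm1$, with the sign at our disposal,
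and changes no other linking number between $K$ and $A$. We may thus
assume that all these numbers vanish. Each $K_j$ then bounds a surface
in $S^3\setminus A$, so $K$ has the same linking numbers and framings in
$S^3$ as in $M$. Therefore $L=K\cup A$ is admissible in $S^3$. Number
its components so that the first $m=|K|$ form $K$.

Let $\varepsilon_i$ be the projection of $\cA(\Sl)$ which kills the
diagrams with a leg on the $i$-th circle and fixes the others. By (Z2),
$\varepsilon_iz(L)$ is $z(L\setminus L_i)$ together with a bare circle.
A bare circle contributes the same factor $\iota_n(u_{f_i})$ to the
numerator and the denominator of $J_f$. So in \eqref{surgery}, deleting
a set of components of $L$ amounts to applying the corresponding
$\varepsilon_i$ to $z(L)$. Summing over the sublinks of $K$, we get
$$\Omega_n([M,K])=
(-1)^mJ_f\big((1-\varepsilon_1)\cdots(1-\varepsilon_m)\,z(L)\big).$$

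Write $z(L)$ in terms of diagrams without struts. The operator
$(1-\varepsilon_1)\cdots(1-\varepsilon_m)$ retains exactly those having
a leg on each of the first $m$ circles. Let $\xi$ be such a diagram.
Since it has no strut, each of its legs is joined by an edge to an
internal vertex.

Suppose that some circle carries exactly one leg of $\xi$. The STU
relation at this leg writes $\xi$ as the difference of two diagrams with
two legs on that circle, in the two possible orders. Two points on a
circle have only one cyclic order, so $\xi=0$.

Otherwise $\xi$ has at least $2m$ legs. An internal vertex is joined to
at most three legs, so $\xi$ has at least $2m/3>2n$ internal vertices.
In both cases $J_f(\xi)=0$. \qed

\subsection{Proof of Lemma \ref{onto}}
By \eqref{mult}, $\Omega_n(\cM)$ is a subalgebra of $\cD_{\le n}$
containing 1. We will show that for each {\it connected} graph $\Gamma$
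of degree $k$, $1\le k\le n$, it contains an element of the form
\begin{equation}\label{lead}
-\Gamma+(\text{terms of degree}>k).
\end{equation}
Taking products, every graph of degree $\le n$ is then, up to sign, the
leading term of an element of $\Omega_n(\cM)$. The lemma follows by
descending induction on the degree.

Cut one edge of $\Gamma$ and attach the two ends to a solid circle. This
gives a diagram $\xi\in\cA(S^1)$ with two legs, $2k$ internal vertices
and no strut. We claim that $J_1(\xi)$ is the required element.

{\it Step 1: $J_1(\xi)$ lies in $\Omega_n(\cM)$.} Apply (Z4) to
$\nu\xi$ and divide by $\nu$. We obtain knots $K_j$, to which we give
the framing 1, and rational numbers $c_j$, such that each homogeneous
part of degree $\le2n$ of
$$\xi-\sum_jc_j\,z(K_j)$$
is a multiple of $\theta$. These parts are also strutless, so they
vanish by Lemma \ref{euler}\,b). Since $J_1$ kills the parts of degree
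$>2n$, formula \eqref{surgery} gives
$J_1(\xi)=\sum_jc_j\,\Omega_n(S^3_{K_j})$.

{\it Step 2: $J_1(\xi)$ has the form \eqref{lead}.} The numerator of
$J_1(\xi)$ is $\iota_n(\nu^2e^{\theta/2}\xi)$. As $\nu^2$ is strutless,
$\nu^2-1$ is a combination of diagrams which have internal vertices. By
\eqref{count}, all graphs in the numerator have at least $2k$ vertices.
Those with exactly $2k$ come from the terms of $\nu^2e^{\theta/2}\xi$
with $2k$ internal vertices and $2n$ legs, and the only such term is
$$\frac{\theta^{n-1}\xi}{2^{n-1}(n-1)!}.$$

To apply $\iota_n$ to it we repeat a small computation from
\cite{LMO,Le}. Let $S_j$ be the sum of all matchings of $2j$ points, so
that $T^n_{2n}=S_n$. Glue a strut to two of the ends of $S_j$. Each
matching of the other $2j-2$ ends arises once together with a loop, and
$2(j-1)$ times with the strut inserted into one of its $j-1$ edges. So
the result is $(2j-2-2n)S_{j-1}$. Gluing in the $n-1$ struts of
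$\theta^{n-1}$ one after another, we turn $S_n$ into
$$(-2)(-4)\cdots(2-2n)\,S_1=(-2)^{n-1}(n-1)!\,S_1.$$
The single edge $S_1$ joins the two legs of $\xi$ and restores $\Gamma$.
Thus the numerator of $J_1(\xi)$ is $(-1)^{n-1}\Gamma$ plus terms of
degree $>k$. The denominator has constant term $(-1)^n$, and
\eqref{lead} follows. \qed

\end{document}
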